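\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Kron}{\operatorname{Kron}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Specht}{\mathsf{S}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title[A polyhedral cone for $n\times m\times2$ Kronecker coefficients]
{A Polyhedral Cone for $n\times m\times2$ Kronecker Coefficients
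via Rigged Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $r$ we give an explicit convex cone $\Xi_r\subset\RR^{2r^2}$ whose
slices govern the Kronecker coefficients $g_{\lambda,\mu,\nu}$ with
$\ell(\lambda),\ell(\mu)\le r$ and $\ell(\nu)\le2$.  It is the projection of
a cone with $O(r^3)$ inequalities, and it projects onto the Kronecker cone.
Membership in the Kronecker cone of format $n\times m\times2$ is therefore
decidable in polynomial time.  Translation by an explicit weight of size
$O(r^3)$ carries every lattice point of the Kronecker cone to a nonzero
coefficient.  The lattice points of a slice count the coefficient up to
corrections on explicit walls, and resolving the walls gives an exact
polyhedral formula without signs.
\end{abstract}

\maketitle

\section*{Introduction}

The Kronecker coefficient $g_{\lambda,\mu,\nu}$ records how often the Specht
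module $\Specht^\lambda$ occurs in $\Specht^\mu\otimes\Specht^\nu$.  It has
\emph{format} $n\times m\times2$ if $\ell(\lambda)\le n$, $\ell(\mu)\le m$
and $\ell(\nu)\le2$.  For $m=2$, Fei and Xue \cite{FX} count it by the
lattice points in a slice of one cone, obtained from a cluster theta basis.
For arbitrary $m$ it is a difference of two lattice-point counts \cite{Fei},
and Lauda and Panova \cite{LP} recently found a positive rule.  They combine
a fermionic formula of Kirillov and Kirillov--Schilling--Shimozono
\cite{Kir,KSS} with the marked trees of Pak--Panova--Swanson \cite{PPS}.
Their rule, a sum over forests, puts the coefficient in $\#\mathsf P$ and
its positivity in $\mathsf{NP}$; they leave the complexity of positivity
open.  We show that one convex cone underlies the fermionic formula in every
format.  It plays much of the role that the hive cone \cite{KT} plays for
Littlewood--Richardson coefficients.

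The triples with nonzero coefficient span the \emph{Kronecker cone}, which
is also the solution set of the quantum marginal problem \cite{Kl,CHM}.
Bravyi \cite{Br} found its inequalities in format $4\times2\times2$.  There
are general descriptions of the inequalities \cite{Kl,VW}, and they have been
computed in small formats \cite{BDR}.  Membership lies in
$\mathsf{NP}\cap\mathsf{coNP}$ \cite{BCMW}, and tensor scaling tests it
approximately in time polynomial in the inverse accuracy \cite{BFG}.  To our
knowledge, no exact polynomial-time test was available for
$n\times m\times2$ with $n$ and $m$ unbounded; compare \cite{vdB}.

Fix $r\ge3$.  A triple $\chi=(\lambda;\mu;\nu)$ of partitions of one integer
is \emph{admissible} if $\ell(\lambda),\ell(\mu)\le r$ and $\ell(\nu)\le2$.
We write $g(\chi)=g_{\lambda,\mu,\nu}$, and $\Kron_r\subset\RR^{2r+2}$ for
the convex cone spanned by the admissible $\chi$ with $g(\chi)>0$.  Order the
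$r^2$ \emph{positions}
\[ S=\{(c,i)\in\ZZ^2\mid |c|<r,\ 1\le i\le r-|c|\} \]
lexicographically, and say that $(c,i)$ lies in row $c$.  Let $\cD$ be the
cone of arrays $x\in\RR^S$ with $x_{c,1}\ge\dots\ge x_{c,r-|c|}\ge0$ in each
row.  For $x\in\cD$ and distinct $s,t\in S$, put
\[
 a_s=\begin{cases}x_s,&s\text{ in row }0,\\-2x_s,&\text{otherwise,}\end{cases}
 \qquad
 w_{st}=\begin{cases}
 2\min\{x_s,x_t\},&s,t\text{ in the same row},\\
 -\min\{x_s,x_t\},&s,t\text{ in adjacent rows},\\
 0,&\text{otherwise.}\end{cases}
\]
Let $\Xi_r$ be the set of $v=(x,y)\in\cD\times\RR^S$ such that, for all
$s\in S$,
\begin{equation}\label{eq:cone}
 \sum_{t<s}w_{ts}\ \le\ y_s\ \le\
 \min\Bigl\{a_s-\sum_{t>s}w_{st},\ \
 \sum_{t<s}(a_t-2y_t)-\sum_{t<s<u}w_{tu}\Bigr\}.
\end{equation}
Let $n_c$ be the sum of row $c$ of $x$, with $n_{\pm r}=0$.  The weight
$vW=(\lambda;\mu;\nu)$ is the linear function of $v$ given by
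\begin{equation}\label{eq:weight}
 \lambda_i=n_{i-1}-n_i,\qquad \mu_i=n_{1-i}-n_{-i},\qquad
 \nu_2=\sum_sy_s+\sum_{c\ne0}n_c,\qquad \nu_1=n_0-\nu_2.
\end{equation}
Write $\Xi(\chi)=\{v\in\Xi_r\mid vW=\chi\}$.  Put
$P_s=a_s-\sum_{t\ne s}w_{st}$, and call $x$ or $v$ \emph{regular} if
$P_{(c,i)}=0$ whenever $x_{c,i}=x_{c,i+1}$.  Finally, set
\[
 \rho=(3r,3r-2,\dots,r+2),\qquad K=4r+2,\qquad R=r(2r+1)^2,\qquad
 \chi_0=\bigl(K\rho;K\rho;(R,R)\bigr).
\]

\begin{maintheorem}
Let $r\ge3$ and let $\chi$ be admissible.
\begin{enumerate}
\item The set $\Xi_r$ is a convex rational polyhedral cone, and
\[
 \#\{v\in\Xi(\chi)\cap\ZZ^{2r^2}\mid v\text{ regular}\}
 \ \le\ g(\chi)\ \le\ \#\bigl(\Xi(\chi)\cap\ZZ^{2r^2}\bigr).
\]
If $\Xi(\chi)$ contains a lattice point, then $g(2\chi)>0$.
\item One has $\Kron_r=\Xi_rW$, and this cone is the projection of a cone
with $O(r^3)$ variables and inequalities.  Membership in the Kronecker cone
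of format $n\times m\times2$ is decidable in time polynomial in $n$, $m$ and
the bit length of the input.
\item If $\chi\in\Kron_r$, then $g(\chi+\chi_0)>0$.  If $\chi$ lies in the
relative interior of $\Kron_r$ and $D=\dim\Xi(\chi)$, then
\[ g(k\chi)=\vol\bigl(\Xi(\chi)\bigr)k^D+O(k^{D-1})\qquad(k\to\infty). \]
\item There is an explicit finite family of partially open rational cones
$\Xi_\tau$ with linear weight maps $W_\tau$, depending only on $r$ and each
having at most $5r^2$ coordinates, such that
\[ g(\chi)=\sum_\tau\#\{v\in\Xi_\tau\text{ integral}\mid vW_\tau=\chi\}. \]
\end{enumerate}
\end{maintheorem}

Part (4) extends the lattice-point count of \cite{FX} from $m=2$ to all $m$.
It reorganizes the rule of \cite{LP} and is the part closest to earlier
work.  The main contribution is (1)--(3).  Some convex body with the volume
property and some translation as in (3) exist for general reasons
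\cite{Ok,Kh}; here both are explicit and of polynomial size.  Part (2) also
gives a polynomial-time solution of the mixed-state marginal problem for one
arbitrary system together with any number of qubits; see
Corollary~\ref{cor:marginal}.

By (2) and (3), linear programming decides whether $g(\chi)>0$, except when
$\chi\in\Kron_r$ and $\chi-\chi_0\notin\Kron_r$.  We do not settle positivity
in this boundary layer of width $O(r^3)$, which includes the faces
$\lambda_r=0$ and $\mu_r=0$.  Nor do we extend the generators and theta basis
of \cite{FX}.

The proof begins with the fermionic formula, recalled in
Section~\ref{sec:config}.  Its configurations fit into $r^2$ positions.
Section~\ref{sec:cone} rests on two observations.  The vacancy numbers $P_s$
are concave functions of the whole configuration, and a piecewise linear
shear makes the Clebsch--Gordan inequalities jointly convex and the weight
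linear.  In Section~\ref{sec:translation} we find the entries of $x$ that are
forced by the weight and round the others.  Section~\ref{sec:formula}
resolves the walls $x_{c,i}=x_{c,i+1}$ and shows by an example that wall
corrections cannot be avoided.

We write $V_p=\Sym^p\CC^2$, and $[M:V_p]$ for the multiplicity of $V_p$ in an
$\SL_2$-module $M$.  Zero parts are appended to partitions as needed, and
$\varpi_k=(1^k)$.  Volumes are normalized by the integer lattice parallel to
the affine span.

\section{Kronecker coefficients and configurations}
\label{sec:config}

\subsection{The fermionic formula}

Let $\lambda,\mu\vdash N$.  A \emph{configuration} of weight $(\lambda;\mu)$
is a family $x=(x_c)_{c\in\ZZ}$ of partitions, its rows, with
\[ |x_c|=\sum_{i>c}\lambda_i,\qquad |x_{-c}|=\sum_{i>c}\mu_i\qquad(c\ge0). \]
For real $z\ge0$, put
\begin{equation}\label{eq:vacancy}
 Q_c(z)=\sum_i\min\{z,x_{c,i}\},\qquad
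 P_c(z)=3z\,\delta_{c,0}+Q_{c-1}(z)-2Q_c(z)+Q_{c+1}(z).
\end{equation}
The \emph{vacancy number} at $s=(c,i)$ is $P_s=P_c(x_{c,i})$.  The
configuration is \emph{feasible} if all $P_s\ge0$.  A \emph{run} $B$ is a
maximal set of positions in one row with equal entries; $P_B$ is their common
vacancy number.  Zero entries have vacancy number zero and affect none of the
formulas below.

The following identity combines \cite[Theorem~6.6(i)]{Kir} with the fermionic
formula of \cite{KSS}.  We quote the normalized form proved in
\cite[Theorem~5.3]{LP}.

\begin{theorem}\label{thm:fermionic}
For $\lambda,\mu\vdash N$,
\[
 \sum_{\ell(\nu)\le2}g_{\lambda,\mu,\nu}\,(q^{\nu_2}+q^{\nu_2+1}+\dots+q^{\nu_1})
 =\sum_xq^{e(x)}\prod_B\qbin{|B|+P_B}{|B|},
\]
where $x$ ranges over the feasible configurations of weight $(\lambda;\mu)$,
$B$ ranges over the runs of $x$, and $2e(x)=N-\sum_B|B|P_B$.
\end{theorem}

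After multiplication by $q^{-N/2}$, this is an identity of
$\SL_2$-characters.  It says that
\begin{equation}\label{eq:modules}
 \bigoplus_{\ell(\nu)\le2}V_{\nu_1-\nu_2}^{\oplus g_{\lambda,\mu,\nu}}
 \cong\bigoplus_xG(x),\qquad G(x)=\bigotimes_B\Sym^{|B|}V_{P_B}.
\end{equation}

\subsection{Square arrays}

The definitions of $P_c$, $P_s$ and feasibility make sense for real arrays
$x\in\cD$, and $P_s$ agrees with the function defined in the introduction.
The weight $(\lambda;\mu)$ of such an array is given by \eqref{eq:weight}.
The first part of the next lemma is standard; see \cite[Lemma~5.2]{LP}.

\begin{lemma}\label{lem:square}
\leavevmode
\begin{enumerate}
\item If a configuration or an array in $\cD$ is feasible, then $P_c(z)\ge0$
for all $c$ and all $z\ge0$.  In particular, the weight of a feasible array
is a pair of weakly decreasing nonnegative vectors.
\item If $\ell(\lambda),\ell(\mu)\le r$, the feasible configurations of
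weight $(\lambda;\mu)$ are exactly the feasible integral arrays in $\cD$ of
that weight.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $P_c$ vanishes at $0$.  It is concave on every interval whose
interior contains no entry of row $c$, and it is nondecreasing beyond the
largest entry.  This gives $P_c\ge0$.  For $c\ge1$ and large $z$ one has
$P_c(z)=\lambda_c-\lambda_{c+1}$ and $P_{-c}(z)=\mu_c-\mu_{c+1}$, which
completes (1).

For (2), let $d_c=Q_c(1)$ be the number of nonzero entries in row $c$.  We
must show $d_c\le r-|c|$ for $|c|<r$.  Put $\xi_i=d_{i-1}-d_i$ and
$\eta_i=d_{1-i}-d_{-i}$ for $i\ge1$.  The inequalities $P_c(1)\ge0$ say that
$\xi$ and $\eta$ are partitions of $d_0$ and that $\xi_1+\eta_1\le3$.  Both
have at most $r$ parts, and one of them has all parts at most $1$.  Thus
$d_0\le r$.  For $0\le c<r$,
\begin{equation}\label{eq:tail}
 d_c=\xi_{c+1}+\dots+\xi_r\le\frac{r-c}{r}\,d_0\le r-c,
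\end{equation}
and the same holds for $d_{-c}$.
\end{proof}

\subsection{The Clebsch--Gordan system}

Let $p=(p_s)$ be a finite ordered family of nonnegative numbers.  As in
\cite{PPS,LP}, consider the following system in unknowns $\kappa_s$:
\begin{equation}\label{eq:CG}
 0\le\kappa_s\le\min\{p_s,H_s\},\qquad
 H_s:=\sum_{t<s}(p_t-2\kappa_t),\qquad
 \sum_s(p_s-2\kappa_s)=j.
\end{equation}

\begin{lemma}\label{lem:CG}
If \eqref{eq:CG} has a real solution, then
\begin{equation}\label{eq:polygon}
 0\le j\le\sum_tp_t,\qquad j\ge2p_s-\sum_tp_t\quad\text{for all }s.
\end{equation}
For integral $p$ and $j\ge0$, the number of integral solutions is
$[\bigotimes_sV_{p_s}:V_j]$.  This number is positive if \eqref{eq:polygon}
holds and $j\equiv\sum_tp_t\pmod2$.
\end{lemma}

\begin{proof}
The inequalities on $\kappa_s$ say that $H_s$, $p_s$ and
$H_s+p_s-2\kappa_s$ satisfy the triangle inequalities.  Chaining these gives
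\eqref{eq:polygon}.  The count follows by iterating
$V_H\otimes V_p\cong\bigoplus_{\kappa=0}^{\min\{H,p\}}V_{H+p-2\kappa}$.
Under the last hypothesis, the integers $j$ and $p_s$ have even sum and none
exceeds the sum of the others.  They are therefore the degrees of a loopless
multigraph.  The product of $2\times2$ determinants over its edges is a
nonzero invariant in $V_j\otimes\bigotimes_sV_{p_s}$.
\end{proof}

\section{The cone and its projection}
\label{sec:cone}

\subsection{Convexity}

On $\cD$ define
\[ J=\sum_{s\in S}P_s,\qquad E_s=J-2P_s. \]

\begin{lemma}\label{lem:concave}
Each $w_{st}$ is convex on $\cD$.  Each of $P_s$, $J$ and $E_s$ is concave
and positively homogeneous on $\cD$, and hence superadditive.  If $x$ is
integral, then $J(x)\equiv n_0\pmod2$.
\end{lemma}

\begin{proof}
The rows of $x\in\cD$ are sorted, so $w_{st}$ is linear when $s$ and $t$ lie
in the same row.  For adjacent rows it equals $\max\{-x_s,-x_t\}$.  The other
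assertions follow from $P_s=a_s-\sum_{t\ne s}w_{st}$ and
\[
 J=\sum_ta_t-2\sum_{t<u}w_{tu},\qquad
 E_s=\sum_ta_t-2a_s-2\sum_{\substack{t<u\\t,u\ne s}}w_{tu}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:extension}
The set $\Xi_r$ is the projection of a polyhedral cone with $O(r^3)$
variables and inequalities, whose coefficients are integers of size $O(r)$.
In particular, it is a convex rational polyhedral cone.
\end{proposition}

\begin{proof}
There are $O(r^3)$ pairs $s<t$ in adjacent rows.  For each of them replace
$w_{st}$ in \eqref{eq:cone} by a new variable $\widehat w_{st}$, subject to
\[ \widehat w_{st}\ge-x_s,\qquad \widehat w_{st}\ge-x_t. \]
Together with the inequalities of $\cD$, this is a homogeneous linear system
of the stated size.  A point of $\Xi_r$ lifts to a solution by taking
$\widehat w=w$.  Conversely, every solution has $\widehat w\ge w$, and
lowering $\widehat w$ to $w$ only relaxes the inequalities \eqref{eq:cone}.
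So every solution projects into $\Xi_r$.
\end{proof}

\subsection{Lattice points}

\begin{proposition}\label{prop:shear}
Fix $x\in\cD$ and substitute $\kappa_s=y_s-\sum_{t<s}w_{ts}$.  Then
$(x,y)\in\Xi_r$ if and only if $x$ is feasible and $\kappa$ satisfies the
inequalities in \eqref{eq:CG} with $p_s=P_s$.  The weight of $(x,y)$
satisfies $\nu_1-\nu_2=\sum_s(P_s-2\kappa_s)$.
\end{proposition}

\begin{proof}
The lower bound in \eqref{eq:cone} is $\kappa_s\ge0$, and the first upper
bound is $\kappa_s\le P_s$.  Together they force $P_s\ge0$.  Next,
\[
 P_t-2\kappa_t=a_t-2y_t+\sum_{u<t}w_{ut}-\sum_{u>t}w_{tu}.
\]
In the sum over $t<s$, the terms $w$ with both indices less than $s$ cancel.
Therefore
\[
 H_s=\sum_{t<s}(a_t-2y_t)-\sum_{t<s}w_{ts}-\sum_{t<s<u}w_{tu},
\]
and the second upper bound in \eqref{eq:cone} is $\kappa_s\le H_s$.  In the
sum over all $t$, every $w$ cancels.  What remains is $\sum_t(a_t-2y_t)$,
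which equals $\nu_1-\nu_2$ by \eqref{eq:weight}.
\end{proof}

For integral feasible $x$, put $T(x)=\bigotimes_{s\in S}V_{P_s}$.  The
substitution above preserves integrality, so Lemma~\ref{lem:CG} gives
\begin{equation}\label{eq:count}
 \#\{y\in\ZZ^S\mid(x,y)\in\Xi(\chi)\}=[T(x):V_{\nu_1-\nu_2}]
\end{equation}
whenever $\chi=(\lambda;\mu;\nu)$ is admissible and $x$ has weight
$(\lambda;\mu)$.

\begin{theorem}\label{thm:bounds}
For admissible $\chi$, the coefficient $g(\chi)$ is at least the number of
regular lattice points of $\Xi(\chi)$ and at most the number of all its
lattice points.  For every lattice point $v\in\Xi_r$, the weight $vW$ is
admissible and $g(2vW)>0$.
\end{theorem}

\begin{proof}
Realize $T(x)$ as the space of polynomials in vectors $\zeta_s\in\CC^2$ that
are homogeneous of degree $P_s$ in $\zeta_s$.  Then $G(x)$ is the submodule
fixed by the group $\mathfrak S_x$ that permutes the vectors within each run.
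If $x$ is regular, every run with $P_B>0$ is a singleton, so $G(x)=T(x)$.
The two bounds now follow from \eqref{eq:modules}, Lemma~\ref{lem:square}
and \eqref{eq:count}.

For the last assertion we use the sum-of-squares device of \cite{BCI}.  Let
$v=(x,y)$, $vW=(\lambda;\mu;\nu)$ and $j=\nu_1-\nu_2$.  By
Proposition~\ref{prop:shear} and Lemma~\ref{lem:CG}, we have $j\ge0$, and
$T(x)$ contains a highest-weight vector $f\ne0$ of weight $j$.  We may take
$f$ with real coefficients.  The array $2x$ has the same runs as $x$ and
twice its vacancy numbers.  Hence
\[ \sum_{\pi\in\mathfrak S_x}(\pi f)^2 \]
is a nonzero highest-weight vector of weight $2j$ in $G(2x)$.  By
Lemma~\ref{lem:square}, $\lambda$ and $\mu$ are partitions.  Applying
\eqref{eq:modules} to $(2\lambda;2\mu)$ shows that $\nu_2\ge0$ and
$g(2vW)>0$.
\end{proof}

\subsection{The Kronecker cone}

\begin{theorem}\label{thm:Kron}
One has $\Kron_r=\Xi_rW$.  Membership of a rational point in the Kronecker
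cone of format $n\times m\times2$ is decidable in polynomial time.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:bounds}, every generator of $\Kron_r$ lies in $\Xi_rW$,
which is convex by Proposition~\ref{prop:extension}.  Conversely, the
rational cone $\Xi_r$ is spanned by its lattice points $v$, and
$2vW\in\Kron_r$ for each of them.

Take $r=\max\{n,m,3\}$.  The cone of format $n\times m\times2$ is the face of
$\Kron_r$ on which $\lambda_i=0$ for $i>n$ and $\mu_i=0$ for $i>m$.  A point
$\chi$ of this format lies in it if and only if the system of
Proposition~\ref{prop:extension}, together with $vW=\chi$, is solvable.  This
is a linear program of polynomial size.
\end{proof}

\begin{corollary}\label{cor:marginal}
Let $\lambda,\mu,\nu^1,\dots,\nu^h$ be weakly decreasing rational probability
vectors of lengths $2^hm,m,2,\dots,2$.  One can decide, in time polynomial in
the length of this input, whether some density operator on
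$\CC^m\otimes(\CC^2)^{\otimes h}$ has spectrum $\lambda$ and marginal spectra
$\mu,\nu^1,\dots,\nu^h$.
\end{corollary}

\begin{proof}
Such an operator exists if and only if, for some $k\ge1$ clearing the
denominators, $\Specht^{k\lambda}$ occurs in
$\Specht^{k\mu}\otimes\bigotimes_i\Specht^{k\nu^i}$; see the appendix of
\cite{Ne}, and \cite{Kl,CHM}.  This multiplicity is a sum of products
\[ \prod_{i=1}^hg(k\lambda^i;k\lambda^{i-1};k\nu^i),\qquad
   \lambda^0=\mu,\quad\lambda^h=\lambda, \]
over the intermediate partitions $k\lambda^i$.  A nonzero product has
$\ell(k\lambda^i)\le2^im$.  Put $r=\max\{2^hm,3\}$.  By
Theorem~\ref{thm:bounds}, a nonzero product yields points
$v_1,\dots,v_h\in\Xi_r$ with $v_iW=(\lambda^i;\lambda^{i-1};\nu^i)$.  The
existence of such points, with $\lambda^1,\dots,\lambda^{h-1}$ unknown, is a
linear program of size polynomial in $r$.  If it is solvable, it has a
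rational solution.  Clearing denominators and doubling then gives a nonzero
product, again by Theorem~\ref{thm:bounds}.
\end{proof}

\section{Saturation after a translation}
\label{sec:translation}

\subsection{Rigid and free positions}

Call $(c,i)\in S$ \emph{free} if $i\le r-2|c|$, and \emph{rigid} otherwise.
Let $F$ be the number of free positions.  For an array of weight
$(\lambda;\mu)$, consider the following conditions, where $c\ge0$:
\begin{equation}\label{eq:rigid}
 \begin{aligned}
 x_{c,i}&=\lambda_{c+i},& x_{-c,i}&=\mu_{c+i}&&\text{if $(c,i)$ is rigid},\\
 x_{c,i}&\ge\lambda_{r-c},& x_{-c,i}&\ge\mu_{r-c}&&\text{if $(c,i)$ is free}.
 \end{aligned}
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $x\in\cD$ have weight $(\lambda;\mu)$, with $\lambda$ and $\mu$ weakly
decreasing.
\begin{enumerate}
\item If $x$ is feasible, it satisfies \eqref{eq:rigid}.
\item If $x$ satisfies \eqref{eq:rigid}, then $P_s=0$ at every rigid $s$.
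\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it is enough to treat the rows $c\ge0$.

(1) Put $\alpha_i=Q_{i-1}-Q_i$.  Then $\alpha_i(z)=\lambda_i$ for large $z$,
and $\alpha_1(z)\ge\dots\ge\alpha_r(z)$ for all $z$ by
Lemma~\ref{lem:square}.  For $0\le c\le\lceil r/2\rceil$ we prove by
induction the statement
\begin{equation}\label{eq:induction}
 x_{d,i}=\lambda_{d+i}\qquad\text{whenever }d\ge c\text{ and }d+i>r-c.
\end{equation}
It is empty for $c=0$.  Assume it for some $c<r/2$, and put $e=r-c$.  The
rows $c,\dots,e$ all end with the same $c$ entries, and row $e$ has no
others.  Hence, for $c\le d<e$,
\begin{equation}\label{eq:partial}
 \sum_{i=1}^{e-d}\min\{z,x_{d,i}\}=Q_d(z)-Q_e(z)
 =\alpha_{d+1}(z)+\dots+\alpha_e(z).
\end{equation}
The case $d=e-1$ shows that $\alpha_e(z)=\min\{z,\lambda_e\}$.  At
$z=\lambda_e$, every term on the right of \eqref{eq:partial} is thus at least
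$\lambda_e$.  It follows that $x_{d,i}\ge\lambda_e$ for all $i\le e-d$.  For
$d=c$, this is the inequality required at the free positions of row $c$.

Suppose that $z:=x_{d,e-d}>\lambda_e$ for some $d$ with $c<d<e$.  The right
side of \eqref{eq:partial} then equals $(e-d)z$, while its last term is less
than $z$.  Its largest term $\alpha_{d+1}(z)$ must exceed $z$, and so
$\alpha_i(z)>z$ for all $i\le d$.  Therefore
$\alpha_{c+1}(z)+\dots+\alpha_e(z)>(e-c)z$, which contradicts
\eqref{eq:partial} for row $c$.  Thus $x_{d,e-d}=\lambda_e$ for $c<d<e$, and
\eqref{eq:induction} holds for $c+1$.  A rigid position in row $d$ is covered
by \eqref{eq:induction} with $c=\min\{d,\lceil r/2\rceil\}$.

(2) Let $(c,i)$ be rigid, so that $c\ge1$ and $c+i\ge r-c+1$.  Put
$z=\lambda_{c+i}$ and let $|d-c|\le1$.  If row $d$ has free entries, they are
at least $\lambda_{r-d}\ge z$, and so are
$\lambda_{d+1},\dots,\lambda_{r-d}$.  In all cases, then,
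$Q_d(z)=\sum_{h>d}\min\{z,\lambda_h\}$.  Consequently
\[ P_c(z)=\min\{z,\lambda_c\}-\min\{z,\lambda_{c+1}\}=0.\qedhere \]
\end{proof}

\subsection{An array with slack}

\begin{lemma}\label{lem:slack}
There is a feasible integral array $x^\circ\in\cD$ of weight $(\rho;\rho)$,
with strictly decreasing rows, such that
\[
 P_s(x^\circ)\ge1\ \text{ for free }s,\qquad J(x^\circ)\ge F,\qquad
 E_s(x^\circ)\ge F\ \text{ for all }s.
\]
\end{lemma}

\begin{proof}
Let $\xi,\eta$ be partitions of one integer that is at most $r$.  Let
$[\xi;\eta]$ be the array of zeros and ones of weight $(\xi;\eta)$; it fits
in $S$ by the estimate \eqref{eq:tail}.  At an entry equal to $1$, its
vacancy number is $\xi_c-\xi_{c+1}$ in row $c>0$, $\eta_c-\eta_{c+1}$ in row
$-c<0$, and $3-\xi_1-\eta_1$ in row $0$.  For $1\le k\le r$ and $0<c<r/2$,
put
\[
 \mathsf w_k=[\varpi_k;\varpi_k],\qquad \mathsf v_0=\mathsf w_r,\qquad
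 \mathsf v_c=[\varpi_c+\varpi_{r-c};\varpi_r],\qquad
 \mathsf v_{-c}=[\varpi_r;\varpi_c+\varpi_{r-c}].
\]
The vacancy numbers of $\mathsf w_k$ are $1$ at $k$ positions of row $0$.
Those of $\mathsf v_c$, for $|c|<r/2$, are $1$ at the free positions of row
$c$.  All other vacancy numbers of these arrays vanish.  Define
\[
 x^\circ=\sum_{|c|<r/2}\mathsf v_c+\sum_{k=1}^rb_k\mathsf w_k,\qquad
 b_k=\begin{cases}\lfloor r/2\rfloor+2,&k=r,\\2,&k=r/2,\\
 1,&\text{otherwise.}\end{cases}
\]
Both components of its weight equal
$2(\varpi_1+\dots+\varpi_{r-1})+(r+2)\varpi_r=\rho$.  Its rows are strictly
decreasing, because $\sum_k\mathsf w_k$ has entry $r+1-|c|-i$ at $(c,i)$.
Feasibility and the bounds on $P_s$ and $J$ follow from
Lemma~\ref{lem:concave}.  The same lemma gives
\[ E_s(x^\circ)\ge(F-2)+\sum_kb_k(k-2). \]
Since $r\ge3$, the only negative term of the last sum is $-b_1=-1$, and
$b_r(r-2)\ge3$.  Hence $E_s(x^\circ)\ge F$.
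\end{proof}

\subsection{Rounding}

\begin{theorem}\label{thm:translation}
If $\chi\in\Kron_r$ is admissible, then $\Xi(\chi+\chi_0)$ contains a regular
lattice point.  In particular, $g(\chi+\chi_0)>0$.
\end{theorem}

\begin{proof}
Write $\chi=(\lambda;\mu;\nu)$ and $j=\nu_1-\nu_2$.  By
Theorem~\ref{thm:Kron} there is a real point $(x,y)\in\Xi(\chi)$.  By
Proposition~\ref{prop:shear} and Lemma~\ref{lem:CG}, the array $x$ is
feasible and
\[ 0\le j\le J(x),\qquad j\ge-E_s(x)\quad(s\in S). \]

By Lemma~\ref{lem:rigid}, the rigid entries of $x$ are integers.  The free
entries of each row therefore have an integral sum.  Round each of them up or
down so as to preserve this sum, and sort the results.  The sequences of
floors and of ceilings are already sorted, so each sorted value still lies
between the floor and the ceiling of the entry it replaces.  The bounds in
\eqref{eq:rigid} are integers and are preserved.  We obtain an integral array
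$x'\in\cD$ of weight $(\lambda;\mu)$ that satisfies \eqref{eq:rigid}, with
$|x'_s-x_s|<1$ for all $s$.

At a rigid position, $P_s(x')=P_s(x)=0$ by Lemma~\ref{lem:rigid}.  At a free
position, \eqref{eq:vacancy} expresses $P_s$ as a combination of minima of
entries, and the absolute values of the coefficients add up to at most
$4r+1$.  So $|P_s(x')-P_s(x)|\le K$.  It follows that
\[ J(x')\ge J(x)-KF,\qquad E_s(x')\ge E_s(x)-KF. \]

Put $x''=x'+Kx^\circ$.  This array is integral, has strictly decreasing rows,
and has weight $(\lambda+K\rho;\mu+K\rho)$.  By Lemmas~\ref{lem:concave}
and~\ref{lem:slack}, it is feasible, and
\[ J(x'')\ge J(x)\ge j,\qquad E_s(x'')\ge E_s(x)\ge-j. \]
Since $|K\rho|=2R$, we also have $J(x'')\equiv|\lambda|+2R\equiv j\pmod2$.
Lemma~\ref{lem:CG} shows that $V_j$ occurs in $T(x'')$.  The two parts of
$\nu+(R,R)$ differ by $j$, so \eqref{eq:count} gives a lattice point
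$(x'',y'')\in\Xi(\chi+\chi_0)$.  It is regular, and
Theorem~\ref{thm:bounds} applies.
\end{proof}

\begin{corollary}\label{cor:volume}
Let $\chi$ be admissible and lie in the relative interior of $\Kron_r$.  Put
$D=\dim\Xi(\chi)$.  Then $g(k\chi)=\vol(\Xi(\chi))k^D+O(k^{D-1})$.
\end{corollary}

\begin{proof}
The row sums and \eqref{eq:cone} bound all coordinates, so $\Xi(\chi)$ is a
rational polytope.  Since $\Kron_r=\Xi_rW$, it meets the relative interior of
$\Xi_r$.  Its affine span is therefore the set of points of weight $\chi$ in
the linear span of $\Xi_r$.  This span contains a lattice point: apply
Theorem~\ref{thm:translation} to $\chi$ and to $0$, and subtract.  Hence
$k\,\Xi(\chi)=\Xi(k\chi)$ has $\vol(\Xi(\chi))k^D+O(k^{D-1})$ lattice points.

A point that is not regular lies on a wall $x_{c,i}=x_{c,i+1}$.  These walls
cut out proper faces of $\Xi_r$, because $x^\circ$ lifts to $\Xi_r$ by taking
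$\kappa=0$.  They meet $\Xi(\chi)$ in proper faces and account for
$O(k^{D-1})$ lattice points.  Now use Theorem~\ref{thm:bounds}.
\end{proof}

\section{An exact polyhedral formula}
\label{sec:formula}

\subsection{Splitting a symmetric power}

On a wall, the module $G(x)$ contains symmetric powers.  We decompose them
with the KOH identity of O'Hara and Zeilberger \cite{OH,Ze}, as in
\cite{PPS,LP}.  We apply it in the direction that halves the exponent.  The
resulting parameters are those of Dhand's decomposition of Young's lattice
\cite{Dh}.

For $m\ge2$ and $\delta\in\RR^{\lfloor m/2\rfloor+1}$, put
\[ p_i(\delta)=\sum_{h\ge i}(m+2-2h)\,\delta_h. \]
The \emph{blocks} of $\delta$ are the intervals obtained by cutting
$\{1,\dots,\lceil m/2\rceil\}$ between $i$ and $i+1$ whenever
$\delta_i\ne0$.  On a block $B$, the value $p_i(\delta)$ is a constant
$p_B(\delta)$.

\begin{lemma}\label{lem:KOH}
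For $m\ge2$ and $p\ge0$,
\[
 \Sym^mV_p\cong\bigoplus_\delta\ \bigotimes_B\Sym^{|B|}V_{p_B(\delta)},
\]
where $\delta$ ranges over the nonnegative integral vectors with
$\sum_hh\delta_h=p$, and $B$ over the blocks of $\delta$.
\end{lemma}

\begin{proof}
For a partition $\gamma\vdash p$, put
\[ p_i=(m+2)\gamma_i-2\sum_h\min\{\gamma_i,\gamma_h\}. \]
The KOH identity writes $\qbin{m+p}{m}$ as a sum over those $\gamma$ for
which all $p_i\ge0$.  The summand is the product of $\qbin{|B|+p_B}{|B|}$
over the runs $B$ of $\gamma$, shifted to be symmetric about $mp/2$; see
\cite[\S3.1]{PPS}.  It is thus a decomposition of $\SL_2$-characters.

At the last nonzero part, $p_i\ge0$ means
$\ell(\gamma)\le\lfloor m/2\rfloor+1$.  For such $\gamma$, put
$\delta_h=\gamma_h-\gamma_{h+1}$.  Then $\sum_hh\delta_h=p$ and
$p_i=p_i(\delta)$, which is automatically nonnegative.  A run of zero parts
contributes a trivial factor.  If $m$ is even, then $p_{m/2+1}=0$, so the run
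containing the index $m/2+1$ also contributes a trivial factor.  We may
therefore discard that index, and the runs become the blocks of $\delta$.
\end{proof}

\subsection{The lattice-point count}

A \emph{tree of size $1$} is a leaf.  For $m\ge2$, a \emph{tree of size $m$}
consists of a root, a division of $\{1,\dots,\lceil m/2\rceil\}$ into
intervals $B$, and a tree of size $|B|$ attached to each $B$.  The size of a
vertex is the size of the subtree rooted there.  A \emph{type} $\tau$
consists of a total preorder on $S$ induced by some array in $\cD$, together
with a tree of size $|B|$ for each run $B$ of this preorder.  There are
finitely many types.  For each, fix an order on its leaves.

The coordinates of $\Xi_\tau$ are an array $x$, a vector
$\delta^\alpha\in\RR^{\lfloor m/2\rfloor+1}$ for each vertex $\alpha$ of size
$m\ge2$, and a number $\kappa_z$ for each leaf $z$.  Every vertex has a
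\emph{degree}.  The root belonging to a run $B$ has degree $P_B(x)$, and the
child of $\alpha$ attached to an interval $B$ has degree
$p_B(\delta^\alpha)$.  Define $\Xi_\tau$ by the following conditions.
\begin{enumerate}
\item[(a)] The array $x\in\cD$ is feasible and induces the preorder of
$\tau$.
\item[(b)] Each $\delta^\alpha$ is nonnegative, its blocks are the intervals
prescribed at $\alpha$, and $\sum_hh\delta^\alpha_h$ is the degree of
$\alpha$.
\item[(c)] The numbers $\kappa_z$ satisfy the inequalities in \eqref{eq:CG},
where $p_z$ is the degree of the leaf $z$.
\end{enumerate}
The weight map $W_\tau$ takes $\lambda$ and $\mu$ from \eqref{eq:weight}, and
takes $\nu$ from
\[ \nu_1+\nu_2=n_0,\qquad \nu_1-\nu_2=\sum_z(p_z-2\kappa_z). \]
The preorder determines every minimum in \eqref{eq:vacancy}.  Hence all
degrees and $W_\tau$ are linear, and (a)--(c) are homogeneous linear
equations and inequalities with integer coefficients.  Some inequalities in
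(a) and (b) are strict.

\begin{theorem}\label{thm:exact}
For every admissible $\chi$,
\[ g(\chi)=\sum_\tau\#\{v\in\Xi_\tau\text{ integral}\mid vW_\tau=\chi\}. \]
Each $\Xi_\tau$ has at most $5r^2$ coordinates.
\end{theorem}

\begin{proof}
Start from \eqref{eq:modules} and Lemma~\ref{lem:square}.  Apply
Lemma~\ref{lem:KOH} to each factor $\Sym^mV_p$ with $m\ge2$, and repeat on
the resulting factors.  The process stops because $\lceil m/2\rceil<m$.  It
produces one summand $\bigotimes_zV_{p_z}$ for each type $\tau$ and each
integral solution $(x,(\delta^\alpha))$ of (a) and (b) of weight
$(\lambda;\mu)$.  By Lemma~\ref{lem:CG}, the multiplicity of
$V_{\nu_1-\nu_2}$ in this summand is the number of integral solutions of (c)
with the prescribed $\nu$.  This proves the formula.

The sizes of the roots add up to $r^2$.  A vertex of size $m\ge2$ carries at
most $m$ coordinates, and the sizes of its children add up to at most $2m/3$.
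There are thus at most $3r^2$ coordinates $\delta^\alpha_h$ and at most $r^2$
leaves, in addition to the $r^2$ entries of $x$.
\end{proof}

This completes the proof of the Main Theorem.  Parts (1) and (2) are
Proposition~\ref{prop:extension} and Theorems~\ref{thm:bounds}
and~\ref{thm:Kron}.  Part (3) is Theorem~\ref{thm:translation} with
Corollary~\ref{cor:volume}, and part (4) is Theorem~\ref{thm:exact}.

\begin{remark}
The wall corrections are necessary.  Take $r=3$ and the example
$\chi=(6,4,2;6,6,0;7,5)$ of Briand--Orellana--Rosas \cite{BOR}.  For the
weight $k\chi$, Lemma~\ref{lem:rigid} and the row sums force
\[ x_1=(4k,2k),\qquad x_2=(2k),\qquad x_{-1}=(6k,0),\qquad x_{-2}=(0). \]
Feasibility then gives $x_0=(6k-u,4k+u,2k)$ with $0\le u\le k$.  The only
nonzero vacancy numbers are $6k-4u$ and $2k$.  The module $V_{2k}$ occurs in
$V_{6k-4u}\otimes V_{2k}$ exactly when $u\ge k/2$.  So $\Xi(k\chi)$ is a
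segment with $\lfloor k/2\rfloor+1$ lattice points.  Only its endpoint $u=k$
fails to be regular.  There $G(x)=\Sym^2V_{2k}$, which contains $V_{2k}$ if
and only if $k$ is even.  Hence
\[
 g(k\chi)=\begin{cases}k/2+1,&k\text{ even},\\(k-1)/2,&k\text{ odd}.\end{cases}
\]
Both bounds in part (1) are attained, and $g(\chi)=0$ although $\Xi(\chi)$
contains a lattice point.  Moreover, this quasipolynomial takes the values
$0$ at $k=1$ and $-1$ at $k=-1$.  By Ehrhart reciprocity, it does not count
the lattice points in the dilates of a rational polytope.  No single closed
rational cone with a linear weight map can therefore count these coefficients
exactly.  This obstruction goes back to King; see \cite{KM}.
\end{remark}

\end{document}
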